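\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\title{A short proof of bounds relating the type and minimal presentations of four-generated numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a numerical semigroup with embedding dimension four, type $t(S)$, and minimal presentations of cardinality $\eta(S)$. Chomicz recently showed that $4t(S)+5 \geq \eta(S) \geq t(S)-11$. By counting connected components of graphs with at most four vertices, we give a short proof of the stronger inequalities $t(S)+7 \geq \eta(S) \geq t(S)+1$. The lower bound was conjectured by Chomicz and is sharp.
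\end{abstract}

\section{Introduction}

\blfootnote{Keywords: numerical semigroup, type, minimal presentation, Euler's formula.}
\blfootnote{2020 Mathematics Subject Classification: 20M14, 20M13.}

Write $\mathbb{N}=\{0,1,2,\dots\}$. A \emph{numerical semigroup} is an additive submonoid $S$ of $\mathbb{N}$ that contains all sufficiently large integers. It has a unique minimal generating set $\{d_0,\dots,d_k\}$, whose size $e(S)=k+1$ is the \emph{embedding dimension}. The \emph{pseudo-Frobenius numbers} of $S$ are the elements of
$$ PF(S)=\{n \in \mathbb{Z}\setminus S \mid n+d_i \in S \text{ for } i=0,\dots,k\}, $$
and $t(S)=|PF(S)|$ is the \emph{type}. The largest integer outside $S$ lies in $PF(S)$, so $t(S)\geq 1$.

A \emph{factorization} of $s\in S$ is an expression $s=z_0d_0+\dots+z_kd_k$ with $z\in\mathbb{N}^{k+1}$. Being factorizations of the same element is a congruence on $\mathbb{N}^{k+1}$, and a minimal generating set of this congruence is a \emph{minimal presentation} of $S$. All minimal presentations have the same cardinality $\eta(S)$. We refer to \cite{RG} for background.

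For $e(S)=3$, Herzog \cite{Herzog} proved that $(t(S),\eta(S))$ is $(1,2)$ or $(2,3)$. For $e(S)=4$, neither invariant is bounded, by examples of Bresinsky \cite{Bre75} and Backelin \cite[p.~75]{FGH}. Bresinsky \cite[Theorem 7]{Bre88} showed that $9t(S)+4\geq\eta(S)$ in this case, and Moscariello and Sammartano \cite[Problem 25]{MS} asked whether, conversely, $\eta(S)$ controls $t(S)$. Chomicz answered their question with the following result.

\begin{thm}\label{thm_chomicz}
\textup{\cite[Theorem 1.4]{Chomicz}} Every numerical semigroup $S$ with $e(S)=4$ satisfies $4t(S)+5\geq\eta(S)\geq t(S)-11$.
\end{thm}

The proof in \cite{Chomicz} divides the semigroups into two classes, builds a three-dimensional $L$-shape for the Ap\'ery set in each class, and compares its corners with the Betti elements. It also invokes two further results of Bresinsky. Sharper estimates are known under additional hypotheses; see for instance \cite{Bre75sym,Dung,Zhang}. Our main result is the following.

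\begin{thm}\label{thm_main}
Every numerical semigroup $S$ with $e(S)=4$ satisfies
$$ t(S)+7\geq\eta(S)\geq t(S)+1. $$
\end{thm}

Since $t(S)\geq1$, we have $4t(S)+5\geq t(S)+7$, so Theorem \ref{thm_main} contains Theorem \ref{thm_chomicz}. Its lower bound proves \cite[Conjecture 5.1]{Chomicz}.

The idea is to count $\eta(S)+t(S)-1$ rather than $\eta(S)$. We attach to each integer $n$ a graph $H_n$ with at most four vertices, and evaluate three sums over those $H_n$ that are disconnected. The only outside results used are Euler's formula for plane graphs and the classical description of minimal presentations recalled in Theorem \ref{thm_rosales}.

In Section \ref{sec_graphs} we define the graphs and compute the first sum. In Section \ref{sec_type} we treat the other two and deduce Theorem \ref{thm_main}. Section \ref{sec_closing} discusses the constants.

\section{Two families of graphs}\label{sec_graphs}

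In this section we recall the graphs $G_n$ of Rosales \cite{Rosales}, define the graphs $H_n$, and compare the two families (Lemma \ref{lemma_euler}).

The construction comes from commutative algebra. The graph $G_n$ is the $1$-skeleton of the squarefree divisor complex of Campillo and Mariju\'an \cite{CM} and of Bruns and Herzog \cite{BH}, and $H_n$ is the $1$-skeleton of the Alexander dual of such a complex. This duality is a standard tool; see for example \cite{Bayer}. Lemma \ref{lemma_euler} is a combinatorial form of the well-known relation $\beta_2=\beta_1+\beta_3-1$ among the Betti numbers of the semigroup ring. We prove it directly, without any of this theory.

\subsection{Definitions}

From now on, $S$ is minimally generated by $d_0,d_1,d_2,d_3$. Put $X=\{0,1,2,3\}$, write $d_I=\sum_{i\in I}d_i$ for $I\subseteq X$, and let $D=d_X$. For $n\in\mathbb{Z}$ we define two simple graphs with vertices in $X$:
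\begin{itemize}
\item $G_n$ has a vertex $i$ when $n-d_i\in S$, and an edge $\{i,j\}$ when $n-d_i-d_j\in S$;
\item $H_n$ has a vertex $i$ when $n+d_i\notin S$, and an edge $\{i,j\}$ when $n+d_i+d_j\notin S$.
\end{itemize}
In both cases the endpoints of an edge are vertices, because $S+d_i\subseteq S$. Let $c(H)$ be the number of connected components of a graph $H$. We call $H$ \emph{disconnected} if $c(H)\geq2$. The graph with no vertices has $c=0$, so
\begin{equation}\label{eq_empty}
c(G_n)=0 \iff n\notin S\setminus\{0\}, \qquad\quad c(H_n)=0 \iff n\in S\cup PF(S).
\end{equation}

\begin{thm}\label{thm_rosales}
\textup{\cite{Rosales}, see also \cite{RG}.} We have $\eta(S)=\sum_{n\in S\setminus\{0\}}\bigl(c(G_n)-1\bigr)$, with only finitely many nonzero terms.
\end{thm}

This theorem is often stated in terms of the $\mathcal{R}$-classes of factorizations of $n$, obtained by linking factorizations whose supports meet. These classes correspond to the components of $G_n$, since the supports are cliques that cover all vertices and edges of $G_n$.

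Let
$$ B=\{n\in\mathbb{Z}\mid H_n \text{ is disconnected}\}. $$
This set is finite, because $H_n$ is complete for $n<-D$ and has no vertices for large $n$.

\subsection{Counting components}

\begin{lemma}\label{lemma_euler}
$\displaystyle\sum_{n\in B}\bigl(c(H_n)-1\bigr)=\eta(S)+t(S)-1$.
\end{lemma}

\begin{proof}
Let $N_k(n)$ be the number of $k$-element sets $I\subseteq X$ with $n+d_I\notin S$. Then $H_n$ has $N_1(n)$ vertices and $N_2(n)$ edges. Draw it on the surface of a tetrahedron with vertex set $X$. Its regions are obtained by merging the four faces across the edges absent from $H_n$. (An absent vertex causes no further merging, as the three edges at it are absent too.)

The faces opposite $i$ and $j$ share the edge $X\setminus\{i,j\}$. This edge is absent exactly when $n+D-d_i-d_j\in S$, that is, when $\{i,j\}$ is an edge of $G_{n+D}$. So there is one region for each component of $G_{n+D}$, and one for each of the $N_3(n)$ indices that are not vertices of $G_{n+D}$. Euler's formula, which holds also for the graph with no vertices, gives
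$$ N_1(n)-N_2(n)+N_3(n)+c(G_{n+D})=1+c(H_n). $$
Equivalently,
\begin{equation}\label{eq_euler}
\sum_{k=0}^{4}(-1)^kN_k(n)=\bigl[c(G_{n+D})-1+N_4(n)\bigr]-\bigl[c(H_n)-N_0(n)\bigr].
\end{equation}

We sum \eqref{eq_euler} over $n\in\mathbb{Z}$, using \eqref{eq_empty}. The first bracket is $0$ if $n+D\notin S$, is $-1$ if $n+D=0$, and is $c(G_{n+D})-1$ otherwise. By Theorem \ref{thm_rosales}, its sum is $\eta(S)-1$. The second bracket is $0$ if $n\in S$, is $-1$ if $n\in PF(S)$, and is $c(H_n)-1\geq0$ otherwise. Its sum is therefore $\sum_{n\in B}(c(H_n)-1)-t(S)$.

It remains to show that the left-hand side sums to zero. The function $\psi(n)=N_0(n)-N_0(n+d_0)$ vanishes for all but finitely many $n$, and
$$ \sum_{k=0}^{4}(-1)^kN_k(n)=\sum_{I\subseteq X}(-1)^{|I|}N_0(n+d_I)=\sum_{J\subseteq\{1,2,3\}}(-1)^{|J|}\psi(n+d_J). $$
The eight translates of $\psi$ have the same sum over $\mathbb{Z}$, and four of them occur with each sign.
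\end{proof}

\section{Comparing $t(S)$ and $\eta(S)$}\label{sec_type}

For a graph $H$, let $p(H)$ be the number of isolated vertices. Let $w(H)$ be the number of \emph{disconnected triples}, that is, sets of three vertices of $H$ that induce a disconnected subgraph. In this section we sum $p(H_n)$ and $w(H_n)$ over $B$ (Lemmas \ref{lemma_isolated} and \ref{lemma_triples}) and then prove Theorem \ref{thm_main}.

Lemma \ref{lemma_isolated} is suggested by the generic case, where each pseudo-Frobenius number corresponds to a tetrahedron of the Scarf complex and so accounts for four triangles (see \cite{PS}). The comparison of two factorizations in Lemma \ref{lemma_triples} is modelled on the classical arguments for three generators \cite{FGH,Herzog}.

\subsection{Isolated vertices}

\begin{lemma}\label{lemma_isolated}
$\displaystyle\sum_{n\in B}p(H_n)=4t(S)$.
\end{lemma}

\begin{proof}
Fix $i\in X$. We show that $i$ is an isolated vertex of $H_n$ for exactly $t(S)$ elements $n\in B$. Consider the set
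$$ A=\{n\in\mathbb{Z}\setminus S\mid n+d_j\in S \text{ for all } j\neq i\}, $$
which is finite and contains $PF(S)$. By definition, $i$ is an isolated vertex of $H_n$ if and only if $n+d_i\in A$. When this holds we have $n\notin S$, so $H_n$ has a vertex other than $i$ if and only if $n\notin A$. The number we want is thus $|(A-d_i)\setminus A|$. It equals $|A\setminus(A-d_i)|$, because the finite sets $A$ and $A-d_i$ have the same size.

If $n\in A$, then $n+d_i+d_j\in S$ for all $j\neq i$. Hence $n+d_i\notin A$ if and only if $n+d_i\in S$, that is, if and only if $n\in PF(S)$. Therefore $A\setminus(A-d_i)=PF(S)$.
\end{proof}

\subsection{Disconnected triples}

\begin{lemma}\label{lemma_triples}
$\displaystyle\sum_{n\in B}w(H_n)\leq12$.
\end{lemma}

\begin{proof}
Fix $l\in X$ and put $Y=X\setminus\{l\}$. Let $B_l$ be the set of $n\in B$ for which $Y$ is a disconnected triple of $H_n$. It suffices to prove $|B_l|\leq3$. For $k\in Y$, let $m_k$ be the least positive integer such that $m_kd_k-d_h\in S$ for some $h\in Y\setminus\{k\}$.

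Let $n\in B_l$. A disconnected graph on three vertices has an isolated vertex, so we can write $Y=\{i,j,k\}$ with
$$ n+d_i,\ n+d_j,\ n+d_k\notin S, \qquad n+d_i+d_j,\ n+d_i+d_k\in S. $$
A factorization of $n+d_i+d_j$ involves neither $d_i$ nor $d_j$, since otherwise $n+d_j$ or $n+d_i$ would lie in $S$. The same holds with $k$ in place of $j$. Hence there are $a,b,a',b'\in\mathbb{N}$ with
$$ n+d_i+d_j=ad_k+bd_l, \qquad n+d_i+d_k=a'd_j+b'd_l. $$
Exchanging $j$ and $k$ if necessary, assume $b\leq b'$. Subtracting the two equations gives
$$ (a+1)d_k-d_j=a'd_j+(b'-b)d_l\in S, $$
so $m_k\leq a+1$. If $m_k\leq a$, then for some $h\in\{i,j\}$ we have
$$ n+d_i+d_j-d_h=(m_kd_k-d_h)+(a-m_k)d_k+bd_l\in S, $$
contrary to $n+d_i,\,n+d_j\notin S$. Thus $m_k=a+1$, and
$$ n\equiv m_kd_k-d_Y \pmod{d_l}. $$
There are three choices of $k$, so $B_l$ meets at most three residue classes modulo $d_l$.

Suppose that two elements $n<n'$ of $B_l$ lie in the same class. Then $n'-n-d_l\in S$. For every $h\in Y$ we have $n'+d_h\notin S$, and hence $n+d_l+d_h\notin S$. So $l$ is adjacent in $H_n$ to all other vertices, which contradicts $n\in B$. Therefore $|B_l|\leq3$.
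\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Let $H$ be a disconnected graph with $v$ vertices, and write $c=c(H)$, $p=p(H)$, $w=w(H)$. We claim that
\begin{equation}\label{eq_graph}
p\leq2(c-1)\leq p+w.
\end{equation}
The first inequality follows from $p\leq c$ and $c\geq2$. For the second, each of the $c-p$ components that are not isolated vertices has at least two vertices, so $v\geq2c-p$. Two fixed vertices in different components form a disconnected triple with any third vertex, so $w\geq v-2\geq2(c-1)-p$.

Summing \eqref{eq_graph} over the graphs $H_n$ with $n\in B$, and applying Lemmas \ref{lemma_euler}, \ref{lemma_isolated} and \ref{lemma_triples}, we obtain
$$ 4t(S)\leq2\bigl(\eta(S)+t(S)-1\bigr)\leq4t(S)+12. $$
That is, $t(S)+1\leq\eta(S)\leq t(S)+7$. \qed

\begin{ex}\label{example}
Let $S=\langle5,6,7,8\rangle$. The positive integers outside $S$ are $1,2,3,4,9$, so $PF(S)=\{9\}$ and $t(S)=1$. One checks that $B=\{-7,-6,-5,-4,-3\}$. The graph $H_{-4}$ consists of two disjoint edges, and each of the other four consists of an edge and an isolated vertex. The sums in Lemmas \ref{lemma_euler}, \ref{lemma_isolated} and \ref{lemma_triples} are $5$, $4$ and $8$, respectively. In particular, $\eta(S)=5=t(S)+4$.
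\end{ex}

\section{Closing remarks}\label{sec_closing}

The lower bound in Theorem \ref{thm_main} cannot be improved. Among the examples in \cite[Section 5]{Chomicz} is $\langle77,85,89,131\rangle$, for which $t(S)=3$ and $\eta(S)=4$. We do not know whether the upper bound is attained.

\begin{prob}
Determine the largest value of $\eta(S)-t(S)$ over all numerical semigroups with $e(S)=4$.
\end{prob}

By Theorem \ref{thm_main} and Example \ref{example}, this value is $4$, $5$, $6$ or $7$.

\begin{remark}
The proof of Lemma \ref{lemma_isolated} works in any embedding dimension $e(S)\geq2$, with $e(S)t(S)$ in place of $4t(S)$. Lemmas \ref{lemma_euler} and \ref{lemma_triples} depend on having four generators. Indeed, the inequality $\eta(S)\geq t(S)+1$ can fail when $e(S)=5$ \cite[Section 5]{Chomicz}.
\end{remark}

\end{document}
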